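\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title{Unbiased shifts of Brownian motion via level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Last, M\"orters and Thorisson proved that the time origin of a two-sided
Brownian motion can be moved to a stopping time at which the position has any
prescribed law, while the increments in both directions still form a Brownian
motion independent of that position. We give a short proof. The stopping time is
the first zero of a difference of local times. Pairing each upcrossing of a
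level by this difference with the next downcrossing leaves only a boundary error
on $[0,t]$, and scaling shows that the error is $o(t)$. The argument needs
neither ergodicity nor the Markov property, and it also covers fractional
Brownian motion. We include short proofs of the characterisation of unbiased
shifts and of the balancing theorem for diffuse random measures.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sintro}

Take a two-sided Brownian motion $B=(B_t)_{t\in\R}$ and move the origin of time
to a point $T$ that is a measurable function of the path. The result is usually
not Brownian, even if $T$ is a stopping time. Seen from the first visit to a
higher level, for instance, the recent past lies entirely below the present
value. Last, M\"orters and Thorisson \cite{LMT} call $T$ an \emph{unbiased
shift} if $(B_{T+t}-B_T)_{t\in\R}$ is a standard two-sided Brownian motion and
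is independent of $B_T$. The shift \emph{embeds} $\nu$ if $B_T$ has law $\nu$.
Their main result is that every probability measure on $\R$ can be embedded by
an unbiased shift which is also a stopping time. The aim of this note is to
prove this in a simpler way.

Throughout, $\mu$ and $\nu$ are probability measures on $\R$. We write $\BP_x$
for the law of two-sided Brownian motion with $B_0=x$, and put
\[
\BP_\mu:=\int\BP_x\,\mu(dx),\qquad \BP:=\int\BP_x\,dx .
\]
The corresponding integrals are $\BE_x$, $\BE_\mu$ and $\BE$. Time shifts are
denoted by $(\theta_t\omega)_s:=\omega_{t+s}$. Under $\BP_\nu$ the path is the
sum of a standard Brownian motion and an independent constant with law $\nu$.
Hence $T$ is an unbiased shift under $\BP_\mu$ embedding $\nu$ exactly when
\begin{equation}\label{unbiased}
\BP_\mu\{\theta_TB\in\cdot\}=\BP_\nu .
\end{equation}
Let $\ell^x$ be the local time of $B$ at $x$, regarded as a measure on the time
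axis, and let $\ell^\mu:=\int\ell^x\,\mu(dx)$. Stopping times refer to the usual
augmentation of the natural filtration.

\begin{theorem}[{\cite[Theorems 1.3 and 5.7]{LMT}}]\label{main}
If $\mu$ and $\nu$ are orthogonal, then under $\BP_\mu$ the stopping time
\begin{equation}\label{defT}
T^{\mu,\nu}:=\inf\{t>0:\ell^\mu[0,t]=\ell^\nu[0,t]\}
\end{equation}
is almost surely finite and is an unbiased shift embedding $\nu$.
\end{theorem}

The basic case is $\mu=\delta_0$ and $\nu\{0\}=0$. There the time \eqref{defT}
and its embedding property are due to Bertoin and Le Jan \cite{BL}, and the use
of mixtures of local times goes back to Monroe \cite{Monroe}. The rule is a
continuous version of Liggett's method of finding an extra head in a sequence of
coin tosses \cite{Liggett}. Applying it twice removes the orthogonality
assumption.

\begin{theorem}[{\cite[Theorem 1.4]{LMT} for $\mu=\delta_0$}]\label{general}
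For arbitrary $\mu$ and $\nu$, some stopping time $T\ge0$ is an unbiased shift
under $\BP_\mu$ embedding $\nu$.
\end{theorem}

The proof of Theorem~\ref{main} in \cite{LMT} has several stages. A transport
theorem for Palm measures \cite{LT} turns the claim into a statement about
balancing $\ell^\mu$ and $\ell^\nu$. A covering argument and an excursion
decomposition give balance on certain intervals. Further arguments show that no
mass escapes to infinity and extend the balance to the whole line. These require
a zero--one law for invariant events, which is derived from a theorem on shifts
by inverse local time. The later work that we know of either builds on this
proof \cite{LTT} or adapts it to discrete time \cite{MR}.

We replace these stages by one inequality. With $T=T^{\mu,\nu}$, for every event
$A$ and every $t>0$,
\begin{equation}\label{key}
t\,\bigl|\BP_\mu\{T<\infty,\ \theta_TB\in A\}-\BP_\nu(A)\bigr|
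\le 2\,\BE\sup_{0\le s\le t}\bigl|\ell^\mu[0,s]-\ell^\nu[0,s]\bigr| .
\end{equation}
It holds because the upcrossings and downcrossings of a level by a continuous
function alternate. By scaling, the right-hand side is $o(t)$, so the difference
on the left is zero. This gives the finiteness of $T$ and the law of $\theta_TB$
together. Beyond basic measure theory, the only result we quote in the proof is
the joint continuity of Brownian local time.

Two of our three lemmas are known, and we include their proofs.
Lemma~\ref{campbell} is the Palm formula of Geman and Horowitz \cite{GH}, proved
by the same computation as in \cite[Lemma 2.3]{LMT}. Lemma~\ref{crossing} is the
signed form of Banach's indicatrix theorem \cite{Banach}; see Bertoin and Yor
\cite{BY}. Juillet \cite{Juillet} used that formula, with a closely related
pairing of consecutive crossings, to construct an optimal coupling of two
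probability measures on the line. Comparing time averages up to a boundary term
is familiar from shift-coupling \cite{AT}. What we believe to be new is the use
of crossings for unbiased shifts, the inequality \eqref{key}, and the
replacement of the ergodic argument by scaling.

For completeness we also prove the characterisation of unbiased shifts, although
the construction no longer depends on it. A real-valued random time $T$ defines
the \emph{allocation rule} $\tau_T(s):=s+T(\theta_sB)$. A rule \emph{balances}
two random measures on $\R$ if, $\BP$-almost everywhere, it maps the first onto
the second.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{LMT}}]\label{char}
The identity \eqref{unbiased} holds if and only if $\tau_T$ balances $\ell^\mu$
and $\ell^\nu$.
\end{theorem}

Section~\ref{sprelim} contains two lemmas on local time, and
Section~\ref{scross} the deterministic estimate behind \eqref{key}.
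Theorems~\ref{main} and~\ref{general} are proved in Section~\ref{sexist}.
Section~\ref{sbalance}, which is not needed for them, proves Theorem~\ref{char}
and the general balancing theorem of \cite{LMT}. We do not revisit the results
of that paper on moments, minimality or L\'evy processes.

\section{Preliminaries on local times}\label{sprelim}

By Trotter's theorem \cite{Trotter}, for almost every Brownian path $\omega$
there is a continuous function $L:\R^2\to\R$ such that
\[
\int_0^t\varphi(\omega_s)\,ds=\int\varphi(x)L(x,t)\,dx
\]
for all $t\in\R$ and all bounded Borel functions $\varphi$. We work on the set
$\Omega$ of all continuous paths with this property, with the $\sigma$-algebra
generated by the coordinates, and let $B$ be the identity map. On $\Omega$,
\[
L(x,t)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}
\int_0^t\I\{|\omega_s-x|<\varepsilon\}\,ds .
\]
Thus $L$ is measurable in $\omega$, and $L(x,\cdot)$ is the distribution
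function of a diffuse measure $\ell^x$ carried by $\{s:\omega_s=x\}$. The set
$\Omega$ is stable under time shifts and the addition of constants, and the
identities
\begin{equation}\label{cov}
\ell^x(\theta_t\omega,C)=\ell^x(\omega,C+t),\qquad
\ell^x(\omega+z,C)=\ell^{x-z}(\omega,C)
\end{equation}
hold without exceptional sets. A monotone class argument gives the occupation
formula
\begin{equation}\label{occ}
\int\varphi(\omega_s,s)\,ds=\iint\varphi(x,s)\,\ell^x(ds)\,dx
\end{equation}
for Borel $\varphi\ge0$.

The restriction of $L$ to a strip $\R\times[-t,t]$ is continuous with compact
support, so $\ell^\mu$ is locally finite and diffuse. If $\mu$ is carried by a
set $C$, then $\ell^\mu$ is carried by $\{s:\omega_s\in C\}$. In particular,
$\ell^\mu$ and $\ell^\nu$ are orthogonal whenever $\mu$ and $\nu$ are.

\begin{lemma}\label{campbell}
For every measurable $G:\Omega\times\R\to[0,\infty)$,
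\[
\BE\int G(\theta_sB,s)\,\ell^\mu(ds)=\BE_\mu\int G(B,s)\,ds .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem we may take $\mu=\delta_a$. For a fixed path $\omega$, use
\eqref{cov}, substitute $z=a-x$, and apply \eqref{occ}:
\begin{align*}
\iint G(\theta_s\omega+x,s)\,\ell^a(\omega+x,ds)\,dx
&=\iint G(\theta_s\omega-z+a,s)\,\ell^z(\omega,ds)\,dz\\
&=\int G(\theta_s\omega-\omega_s+a,s)\,ds .
\end{align*}
Now integrate against $\BP_0$, under which $\theta_sB-B_s+a$ has law $\BP_a$.
\end{proof}

\begin{lemma}\label{scaling}
As $t\to\infty$,
\[
\BE\sup_{0\le s\le t}\bigl|\ell^\mu[0,s]-\ell^\nu[0,s]\bigr|=o(t).
\]
\end{lemma}

\begin{proof}
Put
\[
w(h):=\int\sup_{0\le s\le1}|L(x+h,s)-L(x,s)|\,dx .
\]
Since $0\le L(x,s)\le L(x,1)$ and $\int L(x,1)\,dx=1$, we have $w\le2$. Since
$L$ is continuous with compact support on $\R\times[0,1]$, we have $w(h)\to0$ as
$h\to0$, for every path. Under $\BP_0$, Brownian scaling shows that the field
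$L(x,s)$ has the same law as $\sqrt t\,L(x/\sqrt t,s/t)$. Together with
\eqref{cov} this gives, for $a,b\in\R$,
\begin{align*}
\BE\sup_{0\le s\le t}|L(a,s)-L(b,s)|
&=\BE_0\int\sup_{0\le s\le t}|L(a-x,s)-L(b-x,s)|\,dx\\
&=t\,\BE_0\,w\bigl((a-b)/\sqrt t\bigr).
\end{align*}
As $\mu$ and $\nu$ both have mass one, $\ell^\mu[0,s]-\ell^\nu[0,s]$ is the
average of $L(a,s)-L(b,s)$ under $\mu(da)\nu(db)$. The quantity in the lemma is
therefore at most
\[
t\iint\BE_0\,w\bigl((a-b)/\sqrt t\bigr)\,\mu(da)\,\nu(db),
\]
which is $o(t)$ by bounded convergence.
\end{proof}

\section{Level crossings}\label{scross}

Nothing in this section is random. Let $\xi$ and $\eta$ be orthogonal, diffuse,
locally finite measures on $\R$. Let $f$ be the continuous function with
$f(0)=0$ and $f(b)-f(a)=\xi(a,b]-\eta(a,b]$ for $a<b$, and define
\begin{equation}\label{tau}
\tau(s):=\inf\{u>s:f(u)=f(s)\},\qquad \inf\emptyset:=\infty .
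\end{equation}
For $r>0$ we have $\tau(s)\le s+r$ if and only if
\begin{equation}\label{meas}
\min\{|f(s+u)-f(s)|:r/n\le u\le r\}=0\quad\text{for some integer }n\ge1 ,
\end{equation}
so $\tau$ is measurable. We show that on $(0,t]$ it carries $\xi$ to $\eta$, up
to an error controlled by the range of $f$.

\begin{proposition}\label{boundary}
For every Borel set $C\subset\R$ and every $t>0$,
\[
\bigl|\xi\{s\in(0,t]:\tau(s)\in C\}-\eta(C\cap(0,t])\bigr|
\le2\sup_{0\le s\le t}|f(s)| .
\]
\end{proposition}

Call a level $y$ \emph{regular} if $f^{-1}\{y\}$ is locally finite and contains
no local extremum of $f$. Then $f-y$ changes sign at every point of
$f^{-1}\{y\}$. Let $U_y$ be the set of \emph{upcrossings}, where the sign changes
from negative to positive, and $D_y$ the set of \emph{downcrossings}. The two
kinds alternate.

\begin{lemma}\label{crossing}
Lebesgue-almost every level is regular, and for all Borel sets $C\subset\R$,
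\[
\xi(C)=\int\#(U_y\cap C)\,dy,\qquad \eta(C)=\int\#(D_y\cap C)\,dy .
\]
\end{lemma}

\begin{proof}
Fix $J=(a,b]$ and cut it into $2^n$ half-open intervals $I$ of equal length. As
$n\to\infty$, the sum $\sum_I\I\{y\in f(I)\}$ increases to
$\#(f^{-1}\{y\}\cap J)$. The length of the interval $f(I)$ lies between
$|\xi(I)-\eta(I)|$ and $\xi(I)+\eta(I)$. Moreover, $\sum_I|\xi(I)-\eta(I)|$
tends to the total variation of $\xi-\eta$ on $J$, which is $\xi(J)+\eta(J)$ by
orthogonality. Monotone convergence gives
\begin{equation}\label{sum}
\int\#(f^{-1}\{y\}\cap J)\,dy=\xi(J)+\eta(J).
\end{equation}
So almost every level set is locally finite. The function $f$ has only countably
many local extreme values, because each is its maximum or minimum over an
interval with rational endpoints. Hence almost every level is regular.

For regular $y\notin\{f(a),f(b)\}$, alternation gives
\[
\#(U_y\cap J)-\#(D_y\cap J)=\I\{y<f(b)\}-\I\{y<f(a)\}.
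\]
The integral of the right-hand side is $f(b)-f(a)=\xi(J)-\eta(J)$. Adding this
to \eqref{sum}, and subtracting it from \eqref{sum}, proves both formulas for
$C=J$. The monotone class theorem extends them, together with the measurability
of the integrands, to all Borel sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{boundary}]
Let $y$ be regular, and list its crossings in $(0,t]$ in increasing order.
Delete the first if it is a downcrossing, and the last if it is an upcrossing.
The remaining points form consecutive pairs $(s,\tau(s))$ with $s\in U_y$ and
$\tau(s)\in D_y$. Hence the numbers
\[
\#\{s\in U_y\cap(0,t]:\tau(s)\in C\}\qquad\text{and}\qquad
\#(D_y\cap C\cap(0,t])
\]
differ by at most one. Both vanish if $|y|>\sup_{0\le s\le t}|f(s)|$. Integrate
over $y$ and apply Lemma~\ref{crossing}.
\end{proof}

\section{Existence of unbiased shifts}\label{sexist}

\begin{proof}[Proof of Theorem~\ref{main}]
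Write $T=T^{\mu,\nu}$, and apply Section~\ref{scross} to each path, with
$\xi=\ell^\mu$ and $\eta=\ell^\nu$. Then $T=\tau(0)$ is a stopping time by
\eqref{meas}, and $\tau(s)=s+T(\theta_sB)$ by \eqref{cov}.

Given an event $A$, let $C:=\{s\in\R:\theta_sB\in A\}$. Then $\tau(s)\in C$ if
and only if the path $\theta_sB$ lies in the event
$\{T<\infty,\ \theta_TB\in A\}$. Lemma~\ref{campbell} therefore gives
\begin{align*}
\BE\,\ell^\mu\{s\in(0,t]:\tau(s)\in C\}&=t\,\BP_\mu\{T<\infty,\ \theta_TB\in A\},\\
\BE\,\ell^\nu(C\cap(0,t])&=t\,\BP_\nu(A).
\end{align*}
Subtracting and using Proposition~\ref{boundary}, we obtain \eqref{key}. Divide
by $t$ and let $t\to\infty$. By Lemma~\ref{scaling},
\[
\BP_\mu\{T<\infty,\ \theta_TB\in A\}=\BP_\nu(A).
\]
The choice $A=\Omega$ shows that $T$ is almost surely finite, and
\eqref{unbiased} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
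As in \cite{LMT}, we pass through an auxiliary level. Choose $y\in\R$ with
$\mu\{y\}=\nu\{y\}=0$, and let $S:=T^{\mu,\delta_y}$. Then
\[
T:=S+T^{\delta_y,\nu}(\theta_SB)=\inf\{t>S:\ell^y[S,t]=\ell^\nu[S,t]\}
\]
is a stopping time. Under $\BP_\mu$, Theorem~\ref{main} shows first that
$\theta_SB$ has law $\BP_y$, and then that $\theta_TB$ has law $\BP_\nu$.
\end{proof}

\begin{remark}
We have used three properties of $\BP_0$: joint continuity of local time,
stationarity of increments, and scaling. Two-sided fractional Brownian motion
with Hurst index $H\in(0,1)$ has all three, the first by a theorem of Berman
\cite{Berman}. Its local time $L(x,s)$ has the same law as
$t^{1-H}L(x/t^H,s/t)$, so the proof of Lemma~\ref{scaling} goes through with
$w((a-b)/t^H)$ in place of $w((a-b)/\sqrt t)$. Theorems~\ref{main}
and~\ref{general} thus remain true when Brownian motion is replaced throughout
by fractional Brownian motion.
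\end{remark}

\section{Balancing allocation rules}\label{sbalance}

We begin with the characterisation. The argument is the usual one from Palm
theory \cite{LT}, written out in our setting.

\begin{proof}[Proof of Theorem~\ref{char}]
Let $\zeta$ be the image of $\ell^\mu$ under $\tau_T$, and let $G\ge0$ be
measurable. Apply Lemma~\ref{campbell} to the function
$(\omega,s)\mapsto G(\theta_{T(\omega)}\omega,s+T(\omega))$ with the measure
$\mu$, and to $G$ itself with the measure $\nu$. Since Lebesgue measure is
translation invariant,
\begin{align*}
\BE\int G(\theta_tB,t)\,\zeta(dt)&=\BE_\mu\int G(\theta_TB,t)\,dt,\\
\BE\int G(\theta_tB,t)\,\ell^\nu(dt)&=\BE_\nu\int G(B,t)\,dt .
\end{align*}
If $\zeta=\ell^\nu$ almost everywhere, the choice
$G(\omega,t)=\I_A(\omega)\I_{[0,1]}(t)$ gives \eqref{unbiased}. Conversely,
assume \eqref{unbiased} and take $G(\omega,t)=\I_A(\theta_{-t}\omega)\I_J(t)$
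for a bounded interval $J$. Then $\BE\I_A\zeta(J)=\BE\I_A\ell^\nu(J)<\infty$ for
every event $A$, so $\zeta(J)=\ell^\nu(J)$ almost everywhere. Letting $J$ range
over the intervals with rational endpoints completes the proof.
\end{proof}

Lemma~\ref{crossing} also gives a short proof of the general balancing theorem
\cite[Theorem 5.1]{LMT}, where no scaling is available. From now on $\BP$ is any
$\sigma$-finite measure preserved by a measurable flow $(\theta_t)_{t\in\R}$,
and $\mathcal I$ is the $\sigma$-algebra of invariant events. A locally finite
random measure $\xi$ on $\R$ is \emph{invariant} if, for almost every $\omega$,
we have $\xi(\theta_t\omega,C)=\xi(\omega,C+t)$ for all $t$ and $C$. Put
$J:=[0,1)$.

\begin{theorem}\label{balance}
Let $\xi$ and $\eta$ be orthogonal, diffuse, invariant random measures with
\begin{equation}\label{intens}
\BE\I_A\xi(J)=\BE\I_A\eta(J)<\infty,\qquad A\in\mathcal I,
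\end{equation}
and with $\xi(\R)\in\{0,\infty\}$ almost everywhere. Then, almost everywhere,
the rule $\tau$ in \eqref{tau} is finite $\xi$-a.e.\ and maps $\xi$ onto $\eta$.
\end{theorem}

\begin{remark}
In \cite{LMT} the hypothesis \eqref{intens} is expressed through conditional
expectations given $\mathcal I$, and the condition on $\xi(\R)$ is not stated.
That condition is automatic if $\BP$ is $\sigma$-finite on $\mathcal I$, in
particular for a probability measure. Indeed, if $A\in\mathcal I$ has finite
measure and $\xi(\R)\le n$ on $A$, then $k\,\BE\I_A\xi(J)\le n\BP(A)$ for all
$k\ge1$, so $\xi=0$ almost everywhere on $A$. In general it cannot be dropped.
Take Lebesgue measure on $\Omega=\R$ with $\theta_t\omega=\omega-t$, and let
$\xi$ and $\eta$ be Lebesgue measure on $[\omega,\omega+1]$ and
$[\omega-1,\omega]$. Then \eqref{intens} holds, but $\tau=\infty$ $\xi$-a.e.
\end{remark}

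As for stable matchings \cite{HPPS} and in \cite{LMT}, the point is to show that
unmatched mass of the two kinds cannot coexist.

\begin{proof}[Proof of Theorem~\ref{balance}]
If a random measure $M$ on $\R^2$ is invariant under diagonal shifts, then
shifting the squares $J\times(J+k)$ to $(J-k)\times J$, for integers $k$, gives
the mass transport identity
\begin{equation}\label{mtp}
\BE M(J\times\R)=\BE M(\R\times J).
\end{equation}
The events $A$ used below are invariant outside a null set. Each agrees almost
everywhere with $\{\omega:\theta_t\omega\in A\text{ for a.e.\ }t\}\in\mathcal I$,
so \eqref{intens} applies to them.

Let $\xi'$ and $\eta'$ be the restrictions of $\xi$ and $\eta$, respectively, to
\[
R:=\{s:f>f(s)\text{ on }(s,\infty)\},\qquad
R':=\{t:f>f(t)\text{ on }(-\infty,t)\}.
\]
On a regular level, an upcrossing lies in $R$ exactly when no crossing follows
it, and a downcrossing lies in $R'$ exactly when none precedes it. So $\tau$ is
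a bijection from $U_y\setminus R$ to $D_y\setminus R'$. By Lemma~\ref{crossing}
it maps $\xi-\xi'$ onto $\eta-\eta'$. It remains to show that $\xi'=\eta'=0$
almost everywhere.

For invariant $A$, apply \eqref{mtp} to the image of $\I_A(\xi-\xi')$ under
$s\mapsto(s,\tau(s))$. With \eqref{intens} this gives
$\BE\I_A\xi'(J)=\BE\I_A\eta'(J)$. Taking $A=\{\xi'=0\}$ and $A=\{\eta'=0\}$ and
using stationarity, we see that these two events agree almost everywhere. It
therefore suffices to prove that $A:=\{\xi'\ne0,\ \eta'\ne0\}$ is null.

If $s\in R$ and $t\in R'$, then $t\le s$, because $s<t$ would give both
$f(t)>f(s)$ and $f(s)>f(t)$. Hence $Z:=\inf\supp\xi'$ is finite on $A$. Now
\eqref{mtp}, applied to $M=\I_A\,\xi\otimes\delta_Z$, yields
\[
\BE\,\I_A\I\{Z\in J\}\,\xi(\R)=\BE\I_A\xi(J)<\infty .
\]
As $\xi(\R)=\infty$ almost everywhere on $A$, the event $A\cap\{Z\in J\}$ is
null. By stationarity, so is $A$.
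\end{proof}

\end{document}
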